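\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ta}{\widetilde\alpha}

\title[Semistable cubics and limits of IHS fourfolds]
{GIT semistable cubics and limits of fourfolds of $K3^{[2]}$-type}
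\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find explicit limits for all one-parameter degenerations of Fano varieties of lines on cubic fourfolds. After a base change there is a polarized Gorenstein semi-log canonical limit with trivial canonical bundle. It is the Fano scheme of a singular cubic, the Hilbert square of a double plane, or a birational model of the Hilbert square of a Weierstrass surface. We also show that the Fano scheme of a cubic fourfold is a semi-log canonical fourfold exactly when the cubic is $1$-Du Bois. For the fourfolds with an automorphism of order three studied by Boissi\`ere--Camere--Sarti, the limits form one flat family over a compactification of the moduli space of cubic threefolds, covering the nodal locus, the chordal locus and the cusps.
\end{abstract}
\maketitle

\section{Introduction}

Cubic hypersurfaces are a basic source of irreducible holomorphic symplectic (IHS) manifolds. By Beauville and Donagi \cite{BD}, the lines on a smooth cubic fourfold $Y$ form a fourfold $F(Y)$ of $K3^{[2]}$-type, and with the Pl\"ucker polarization these make up a locally complete family. If $Y$ is the triple cover of $\PP^4$ branched along a cubic threefold, then $F(Y)$ has a non-symplectic automorphism of order three. Boissi\`ere, Camere and Sarti \cite{BCS} identified the moduli space of such pairs with that of smooth cubic threefolds, an open subset of the ball quotient of \cite{ACT}.

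They also studied how these pairs degenerate at general points of the nodal and chordal hyperplanes. Li Bassi \cite{LB} treated the strata of threefolds with an $A_2$, $A_3$ or $A_4$ point. These results use periods to match a stratum birationally with a moduli space of smooth fourfolds carrying a different automorphism. They do not construct limits of the family and do not reach the cusps. For the whole Beauville--Donagi family, the boundary behaviour of the period map is known by Laza and Looijenga \cite{La09,La10,Lo}, but limits of the fourfolds themselves have been found only in special cases.

Our aim is to find the limits in all cases, as Shah \cite{Sh} did for $K3$ surfaces of degree two. Call a fourfold hypersurface singularity \emph{insignificant} if it has an analytic equation $uv+\varphi(z_1,z_2,z_3)$ with $\{\varphi=0\}$ semi-log canonical (slc). This is equivalent to being $1$-Du Bois. The singularity is \emph{simple} if $\{\varphi=0\}$ is a rational double point.

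\begin{thm}\label{main}
Let $Y_K$ be a smooth cubic fourfold over $K=\C((\tau))$. After a finite extension of $K$, the polarized variety $F(Y_K)$ extends to a flat projective family over $\C[[\tau]]$, with an ample line bundle, whose special fibre $(X,L)$ appears in the following table.
\begin{center}\small\upshape
\begin{tabular}{|c|p{6.6cm}|p{5.4cm}|}
\hline
Type & Datum & $(X,L)$\\ \hline
(C) & a cubic fourfold $Y$ with insignificant singularities & $(F(Y),\cO(1))$\\ \hline
(H) & an slc double plane $S$ branched along a sextic, $h=\cO_S(1)$ & $(S^{[2]},2h-\delta)$\\ \hline
(U) & $S\colon w^2=x^3+Ax+B$, with $(A,B)$ a semistable pair of binary forms of degrees $8,12$ & $X(S)$, a contraction of a Mukai flop of $S^{[2]}$ (Section~\ref{sec:U})\\ \hline
\end{tabular}
\end{center}
Every pair in the table occurs in this way. Each $X$ is Gorenstein and slc, with $\omega_X\simeq\cO_X$. It has canonical singularities if and only if $Y$, respectively $S$, has only simple singularities.
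\end{thm}

The first row cannot be enlarged.

\begin{thm}\label{fano}
Let $Y\subset\PP^5$ be any cubic hypersurface. The Fano scheme $F(Y)$ is an slc fourfold if and only if $Y$ has insignificant singularities. It is a fourfold with canonical singularities if and only if $Y$ has simple singularities.
\end{thm}

For cubic threefolds the limits fit together. Consider the Kirwan blow-up of their GIT moduli space at the chordal cubic. By \cite{ACT} it maps onto the Baily--Borel compactification, and its stable locus is the ball quotient. Let $\widehat{\mathfrak C}$ be the corresponding stack, with a sixth root of the exceptional divisor $E$ adjoined (Section~\ref{sec:three}).

\begin{thm}\label{three}
The family of \cite{BCS}, with its polarization and its automorphism, extends to a flat projective family over $\widehat{\mathfrak C}$. Outside $E$ the fibres are the Fano schemes of the triple covers, and are of type {\upshape(C)}. Over $E$ they are of type {\upshape(U)} with $A=0$. The fibres have canonical singularities exactly over the ball quotient.
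\end{thm}

So the automorphism need not jump to another family once singular fourfolds are allowed. We also obtain an analogue of Saint-Donat's description of projective models of $K3$ surfaces.

\begin{corol}\label{models}
Let $L$ be a nef line bundle of square $6$ and divisibility $2$ on a fourfold of $K3^{[2]}$-type. Its ample model is of type {\upshape(C)}, {\upshape(H)} or {\upshape(U)}, for a datum with simple singularities.
\end{corol}

Several cases were known. Hassett \cite{Ha} described $F(Y)$ for a general nodal cubic. Lehn \cite{Le} and Yamagishi \cite{Ya} studied simple singularities, and \cite{BHS,BCL} their cyclic case. Van den Dries \cite{vD} found the limit (H), with $S$ smooth, for pencils through the determinantal cubic. The minimal model program produces slc limits abstractly \cite{KLSV,KX}, without identifying them. To our knowledge the non-simple singularities in (C), the singular surfaces in (H), the limits (U), the completeness of the list and Theorem~\ref{three} are new. We construct a global family only for cubic threefolds. For the full $20$-dimensional family our result concerns one-parameter degenerations.

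We proceed as follows. Section~\ref{sec:lim} gives a way to recognize a limit from an open subset. Section~\ref{sec:cubics} recalls the surface $\Sigma$ of lines through a singular point, and states three normal forms for a degenerating cubic, proved in Appendix~\ref{app}. In Section~\ref{sec:C} we prove Theorem~\ref{fano} by comparing the volumes of $F(Y)$ and $\Sigma$. Sections~\ref{sec:H} and~\ref{sec:U} treat the other two normal forms through a single computation along the secant lines of the Veronese surface. Sections~\ref{sec:proof} and~\ref{sec:three} complete the proofs.

\section{Limits of IHS manifolds}\label{sec:lim}

In this section we fix notation and prove three general lemmas. Put $R=\C[[\tau]]$, with maximal ideal $\fm$ and fraction field $K$. Unless stated otherwise, $(T,0)$ is a smooth pointed curve with coordinate $\tau$, which we shrink freely.

We use adjunction and its inverse \cite{Ka}, \cite[Chapter 4]{Ko13} in the following form. Let $\cX\to T$ be flat and Gorenstein, with canonical fibres over $T\setminus0$. Then $X_0$ is slc (respectively canonical) if and only if $\cX$ is normal and $(\cX,X_0)$ is lc (respectively plt).

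\begin{dfn}
A pair $(X,L)$ is \emph{admissible} if $X$ is a connected projective Gorenstein slc fourfold with $\omega_X\simeq\cO_X$, and $L$ is an ample line bundle with Hilbert polynomial $P(k)=\binom{3k^2+3}{2}$.
\end{dfn}

Here $P$ is the Hilbert polynomial of a class of square $6$ on a fourfold of $K3^{[2]}$-type. By Kodaira vanishing \cite{KSS}, for $k\ge1$ the bundle $L^k$ has no higher cohomology and $h^0(X,L^k)=P(k)$.

For a line bundle $N$ we denote by $N^{[2]}$ the tautological bundle of rank two on the Hilbert square. The class of its determinant is written $N-\delta$.

\begin{lemma}\label{hilb}
Let $\cS\to T$ be a flat projective family of surfaces in a smooth threefold $M$, with $\omega_{\cS/T}$ trivial. Suppose that $S=S_0$ is slc and the other fibres are smooth $K3$ surfaces. Then the relative Hilbert square $\cS^{[2]}\to T$ is flat, its fibres are local complete intersections, and its dualizing sheaf is trivial. The fibre $S^{[2]}$ is slc, and it is canonical if and only if $S$ is.
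\end{lemma}

\begin{proof}
As $S$ is reduced, its non-reduced subschemes of length two form a set of dimension at most $3$. So $S^{[2]}$ has dimension $4$. Since $\cS^{[2]}$ is locally cut out by two equations in the smooth variety $M^{[2]}\times T$, it is flat with complete intersection fibres. The special fibre is generically smooth, so $\cS^{[2]}$ is normal.

The only divisor contracted by $\cS^{[2]}\to\Sym^2_T\cS$ dominates $T$, so this morphism is crepant. The quotient map $\cS\times_T\cS\to\Sym^2_T\cS$ is \'etale in codimension one, and the product of the two relative $2$-forms descends. Hence the dualizing sheaf is trivial, and $(\cS^{[2]},S^{[2]})$ is lc or plt exactly when $(\cS\times_T\cS,S\times S)$ is. Finally $S\times S$ is slc \cite{vO}, and it is canonical exactly when $S$ is.
\end{proof}

\begin{lemma}\label{recog}
Let $(X_K,L_K)$ be an integral polarized projective variety over $K$ with $h^0(L_K^k)=P(k)$ for $k\ge1$, and let $(X,L)$ be admissible. Let $\cU$ be a flat $R$-scheme of finite type with a line bundle $\mathcal L$. Suppose that its generic fibre is open in $(X_K,L_K)$, and that its special fibre $U$ is open in $(X,L)$ with complement of codimension at least $2$. Let $M_k\subset H^0(X_K,L_K^k)$ consist of the sections that extend to $\cU$. Then $M_k$ is free, $M_k/\tau M_k=H^0(X,L^k)$, and $\Proj\bigoplus M_k$ is a flat polarized model of $(X_K,L_K)$ with special fibre $(X,L)$.
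\end{lemma}

\begin{proof}
The module $M_k$ spans $H^0(X_K,L_K^k)$. A section divisible by every power of $\tau$ vanishes near $U$, by Krull's theorem. By flatness it then vanishes on a non-empty open subset of $X_K$, so it is zero. Thus $M_k$ contains no $K$-line. As $R$ is complete, $M_k$ is free of rank $P(k)$.

Restriction embeds $M_k/\tau M_k$ in $H^0(U,L^k)=H^0(X,L^k)$, and the dimensions agree. By Nakayama's lemma the algebra $\bigoplus M_k$, with $M_0=R$, is finitely generated. Its $\Proj$ is flat with special fibre $X$. The sheaf $\cO(1)$ is flat over $R$ and restricts to $L$, so it is an ample line bundle.
\end{proof}

The last lemma is due to Odaka and Boucksom \cite{Od,Bo}.

\begin{lemma}\label{unique}
Let $\cX,\cX'$ be two flat polarized models of a normal polarized variety with trivial canonical bundle, over a discrete valuation ring of residue characteristic zero. If the special fibres are admissible and $X_0'$ is canonical, the models are isomorphic.
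\end{lemma}

\begin{proof}
Both relative dualizing sheaves are trivial, and generators differ by a unit times $\tau^n$, with $\tau$ a uniformizer. Both pairs are lc, and each special fibre has log discrepancy zero for its own pair. This forces $n=0$. So each component of $X_0$ is an lc place of the plt pair $(\cX',X_0')$. Hence $X_0$ is irreducible and the models agree in codimension one. The special fibres are principal, so the polarizations correspond and have the same section ring.
\end{proof}

\section{Cubic fourfolds}\label{sec:cubics}

In this section we relate the singularities of a cubic to those of a surface, and recall what we need from GIT.

\subsection{Lines through a singular point}
We use the minimal exponent $\ta$; see \cite{MP,Pa} for the following facts. A hypersurface is slc if and only if $\ta\ge1$, canonical if and only if $\ta>1$, and $1$-Du Bois if and only if $\ta\ge2$. Moreover $\ta(uv+\varphi)=1+\ta(\varphi)$. A singular germ in five variables with Hessian of rank at most one has $\ta\le\frac12+\frac43<2$, by semicontinuity. So insignificant means $\ta\ge2$, and simple means $\ta>2$.

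Next, let $\{f_1=f_2=0\}$ have codimension two in a smooth variety $M$, and let $\ta$ be the minimal exponent of $\{y_0f_1+y_1f_2=0\}\subset M\times\PP^1$. By \cite{CDMO}, the log canonical threshold of $(f_1,f_2)$ is $\min(\ta,2)$, and the complete intersection has rational singularities if and only if $\ta>2$. By adjunction it is slc if and only if $\ta\ge2$, and canonical if and only if $\ta>2$.

A cubic $Y$ singular at $p=(1:0:\dots:0)$ has an equation
\[
x_0\,q(x_1,\dots,x_5)+c(x_1,\dots,x_5)=0 .
\]
Its lines through $p$ are parametrized by $\Sigma=\{q=c=0\}\subset\PP^4$. For simple singularities the next lemma goes back to Wall.

\begin{lemma}\label{sigma}
The cubic $Y$ has insignificant (respectively simple) singularities if and only if $\Sigma$ is an slc (respectively canonical) surface.
\end{lemma}

\begin{proof}
If $q$ has rank at most one, or if $q$ and $c$ have a common factor, all these conditions fail. Otherwise the blow-up $\widetilde Y$ of $Y$ at $p$ is the hypersurface $y_0q+y_1c=0$ in a $\PP^1$-bundle over $\PP^4$. So $\Sigma$ is slc, or canonical, exactly when $\widetilde Y$ has insignificant, or simple, singularities.

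Near $p$, write $Y$ as $uv+\varphi(z)=0$. The singular points of $\widetilde Y$ lie in the charts where some $z_i$ defines the exceptional divisor. There the equation is $u'v'+\varphi/z_i^2$. The blow-up of $\C^3$, with the divisor of $\varphi/z_i^2$, is crepant over $(\C^3,\operatorname{div}\varphi)$. So one pair is lc if and only if the other is. The same holds for plt if $\varphi$ has multiplicity two, and otherwise neither pair is plt.
\end{proof}

\subsection{Normal forms}
Let $W=\C^3$, and view $S^2W$ as the space of symmetric matrices. The cubic $\det=0$ is the secant variety of the Veronese surface $\PP^2=\{pp^t\}$. Let $V_5\subset S^2W$ be the space of traceless matrices $m$. The conic $\Gamma=\{p^tp=0\}\simeq\PP^1$ becomes a rational normal quartic in $\PP(V_5)$. We identify binary forms of degrees $8$ and $12$ with the $SO_3$-stable complements $H_8\subset S^2V_5^*$ and $H_{12}\subset S^3V_5^*$ to the ideal of $\Gamma$.

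\begin{thm}[Laza, Shah]\label{git}
\begin{enumerate}
\item A semistable cubic fourfold with closed orbit has insignificant singularities, unless it is equivalent to $\det(m+ayI)+by^3$ on $V_5\oplus\C$, with $(a,b)\ne(0,0)$.
\item A semistable plane sextic with closed orbit has slc double cover, unless it is a triple smooth conic.
\end{enumerate}
\end{thm}

For (1) see \cite{La09,La10}, where the exceptions form the curve $\chi$, and \cite[Corollary C]{Pa} for the formulation with $\ta$. For (2) see \cite{Sh}. In Appendix~\ref{app} we deduce the following.

\begin{prop}\label{normal}
After a finite extension of $K$ and a change of coordinates, a smooth cubic fourfold over $K$ has an equation $f$ of one of the following forms.
\begin{itemize}
\item[(C)] The form $f$ has coefficients in $R$, and its reduction has insignificant singularities.
\item[(H)] $f=\det+s^2g$ on $S^2W$. Here $0\ne s\in\fm$, the cubic $g$ has coefficients in $R$, and its reduction cuts on the Veronese surface a sextic with slc double cover.
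\item[(U)] $f=\det(m+ayI)+\mu^2\bigl(y^3+t^4yA(m)+t^6B(m)\bigr)$. Here $a,\mu\in R$, $t\in\fm$, $\mu t\neq0$, and $(A,B)\in(H_8\oplus H_{12})\otimes R$ has semistable reduction.
\end{itemize}
\end{prop}

\section{Limits of type (C)}\label{sec:C}

In this section we prove Theorem~\ref{fano}. The classical map $\Sym^2\Sigma\dashrightarrow F(Y)$ can miss components of $F(Y)$, so we use it only for nearby nodal cubics. The following criterion does not require the dimension of the special fibre to be known in advance.

\begin{lemma}\label{volume}
Let $G$ be a smooth projective variety and $\cE$ a bundle of rank $r$ with $\det\cE\simeq\omega_G^{-1}$. Let $\cX\subset G\times T$ be the zero scheme of a section of $\cE$. Suppose that $X_0$ is connected, and that for $\tau\ne0$ the fibre $X_\tau$ is integral of codimension $r$ with canonical singularities. Let $\Omega_\tau$ be its residue form, and put $v(\tau)=\int_{X_\tau}|\Omega_\tau\wedge\overline\Omega_\tau|$.

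Then $X_0$ is slc of codimension $r$ if and only if $v(\tau)=O(|\log|\tau||^N)$ for some $N$. It is canonical of codimension $r$ if and only if $v$ is bounded near $0$.
\end{lemma}

\begin{proof}
Let $\cX'$ be the closure of $\cX\setminus X_0$, and put $\Theta=\Omega_\tau\wedge d\tau$. On a log resolution of $(\cX',X_0')$ write $\operatorname{div}\tau=\sum m_iE_i$ and $k_i=\ord_{E_i}\Theta$. The form $\Theta$ has no horizontal poles. Integration in monomial coordinates (see \cite{BJ}) gives
\[
v(\tau)\asymp|\tau|^{2\kappa}\,\bigl|\log|\tau|\bigr|^{d},\qquad
\kappa=\min_i\frac{k_i+1}{m_i}-1 .
\]
Here $d+1$ is the largest number of minimizing divisors $E_i$ through one point. If $X_0$ is slc of codimension $r$, then $\cX=\cX'$ and $(\cX,X_0)$ is lc, so $\kappa=0$. If $X_0$ is canonical, the pair is plt and $d=0$.

Conversely, suppose $\kappa\ge0$, so that all $k_i\ge0$. Let $D$ be a component of $X'_0$. We claim that the local equations $e_1,\dots,e_r$ of $\cX$ have independent differentials at a general point of $D$. Suppose not. Add to each $e_j$ a general element of the square of the ideal of $\cX'$. This changes neither the differentials along $\cX'$ nor $\Theta$. By Bertini's theorem, the new equations define a reduced complete intersection which has $\cX'$ as a component and is singular along $D$. The residue generates its dualizing sheaf. It therefore has a pole along every divisor of the normalization above $D$, since these lie in the conductor. This contradicts $k_i\ge0$.

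By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA}, a scheme cut out by $r$ equations in a smooth $n$-fold is locally connected in dimension $n-r-1$. As $X_0$ is connected, the other components of $\cX$, if any, would contain a component $D$ of $X'_0$. The claim excludes this. So $\cX=\cX'$ is a local complete intersection, regular in codimension one, and hence normal. Now $\kappa\ge0$ says that $(\cX,X_0)$ is lc. Thus $X_0$ is slc and $\kappa=0$.

If $v$ is bounded, then $d=0$, so the lc places among the $E_i$ are pairwise disjoint. By the Koll\'ar--Shokurov connectedness theorem none of them is exceptional. The pair is then plt, and $X_0$ is canonical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fano}]
We may assume that $Y$ is singular at $p$. Let $\mathbb A$ be the vector space of pairs $(q,c)$, with a constant volume form $da$. Write $\cT$ for the tautological subbundle on a Grassmannian of lines. The schemes $F(Y)$ and $\Sigma$ are zero schemes of sections of $S^3\cT^*$ on $\Gr(2,6)$ and of $\cO(2)\oplus\cO(3)$ on $\PP^4$. Both bundles have anticanonical determinant. Let $\Omega$ and $\vartheta$ be the residue forms. We first compare them over all of $\mathbb A$.

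A line not through $p$ is a pair $(\ell,\lambda)$, with $\ell\subset\C^5$ of dimension two and $\lambda\in\ell^*$. These lines form an open set $G^\circ\subset\Gr(2,6)$ whose complement has codimension four. The scheme
\[
\mathbf F=\{(\ell,\lambda,q,c):\ \lambda\,q|_\ell+c|_\ell=0\}
\]
is a vector bundle over $G^\circ$, and is cut out transversally. So $\Omega\wedge da$ is regular and nowhere zero on $\mathbf F$. All units on $\mathbf F$ are constant, and its Picard group is $\mathbb Z\cdot\cO(1)$. The map $(q,c)\mapsto q|_\ell$ is a surjection of vector bundles $\mathbf F\to S^2\cT^*$. Hence the discriminant of $q|_\ell$ defines an irreducible divisor $\mathbf D$, of class $\cO(2)$.

Off $\mathbf D$, the roots of $q|_\ell$ are two distinct points of $\Sigma$, and $\lambda=-c|_\ell/q|_\ell$. Ordering the roots identifies an \'etale double cover of $\mathbf F\setminus\mathbf D$ with an open subset of
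\[
\{(z,z',q,c):\ z\neq z',\ z,z'\in\Sigma\}.
\]
This scheme is also cut out transversally. So $\vartheta\wedge\vartheta'\wedge da$ is regular and nowhere zero on it, and is invariant under exchanging $z$ and $z'$. The ratio of the two forms is therefore a unit on $\mathbf F\setminus\mathbf D$. No non-zero multiple of $\mathbf D$ is principal, so the ratio is constant.

Now let $T\subset\mathbb A$ be a general line through the equation of $Y$. For $\tau\ne0$ the surface $\Sigma_\tau$ is a smooth $K3$ surface without lines, and $Y_\tau$ has a single node. Then $F(Y_\tau)$ is integral with canonical singularities \cite[Lemma 6.3.1]{Ha}, \cite[Theorem 3.6]{Le}. The comparison gives
\[
v_F(\tau)=C\cdot v_\Sigma(\tau)^2
\]
for a constant $C>0$. Both $\Sigma$ and $F(Y)$ are connected; for the latter see \cite[Proposition 3.4]{Le}. By Lemma~\ref{volume}, $F(Y)$ is an slc, or canonical, fourfold exactly when $\Sigma$ is an slc, or canonical, surface. Lemma~\ref{sigma} concludes the proof.
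\end{proof}

\section{Limits of type (H)}\label{sec:H}

In this section we study lines close to the secant lines of the Veronese surface. These form a smooth subvariety $Z\simeq(\PP^2)^{[2]}$ of codimension four in $\Gr(2,S^2W)$. The section $\det$ of $\cE=S^3\cT^*$ vanishes on $Z$. Restricting a cubic from the line spanned by $\xi$ to the subscheme $\xi$ gives a surjection $\rho\colon\cE|_Z\to\cO_{\PP^2}(6)^{[2]}$.

\begin{lemma}\label{hess}
The derivative $N_Z\to\cE|_Z$ of $\det$ has image $\ker\rho$ and kernel isomorphic to $\cO_{\PP^2}(3)^{[2]}$. The second order term of $\det$, as a map from the kernel to the cokernel, is $w\mapsto-w^2$.
\end{lemma}

\begin{proof}
Let $\xi$ span $W_2\subset W$, and let $\ell\subset S^2W_2$ be its secant line. In block form,
\[
\det\begin{pmatrix}n&\alpha\\ \alpha^t&\beta\end{pmatrix}
=\beta\det n-\alpha^t\adj(n)\,\alpha .
\]
All lines in $\PP(S^2W_2)$ belong to $Z$. So a normal vector is a pair $\alpha\colon\ell\to W_2$, $\beta\in\ell^*$, taken modulo the maps $\alpha(n)=n\phi$, $\phi\in W_2^*$, which come from moving $W_2$. The derivative is $\beta\det n$, and the quadric $\det n$ cuts out $\xi$ on the line. Thus the image is $\ker\rho$ and the kernel is $\{\beta=0\}$.

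For $p\in\xi$ put $w(p)=p\wedge\alpha(pp^t)$. Intrinsically $\alpha$ takes values in $W_2\otimes W/W_2$, so $w$ takes values in $\Lambda^3W=\C$ and lies in $H^0(\cO_\xi(3))$. The Euler sequence
\[
0\to\cO_\xi(1)\to\cO_\xi(2)\otimes W_2\to\cO_\xi(3)\to0
\]
shows that $\alpha\mapsto w$ identifies the kernel with $H^0(\cO_\xi(3))$. Finally, $\alpha^t\adj(pp^t)\alpha=(p\wedge\alpha)^2$.
\end{proof}

The next statement is general enough to be used in Sections~\ref{sec:U} and~\ref{sec:three} as well.

\begin{prop}\label{chart}
Let $T$ be $\Spec R$ or a smooth variety, and let $s\ne0$ be a function on $T$. Let $\cA\to T$ be smooth of relative dimension $8$. Let $\psi\colon\cA\to\Gr(2,S^2W)$ be a morphism, and $\gamma$ a section of $\psi^*\cE$. For each closed point $b\in\{s=0\}$, suppose that $\psi|_{\cA_b}$ is transverse to $Z$ and that
\[
U_b=\{(z,w):\ z\in\cA_b,\ \psi(z)=\xi\in Z,\ w\in H^0(\cO_\xi(3)),\ w^2=\rho(\gamma(z))\}
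\]
has dimension four. Then there is an affine morphism of finite type $\cU\to\cA$ with the following properties. Over $\{s\neq0\}$, the scheme $\cU$ is the zero scheme of $\psi^*\det+s^2\gamma$. Along $\{s=0\}$ it is flat over $T$, with fibres $U_b$.
\end{prop}

\begin{proof}
Let $\mathcal I$ be the ideal of $\psi^{-1}(Z)$, and put $\cA'=\Spec\cO_\cA[\mathcal I/s]$. Near $\{s=0\}$, transversality shows that $\mathcal I$ is locally generated by four relative coordinates $z_i$, and $\cA'$ is given by $z_i=sz_i'$. So $\cA'$ is smooth over $T$. Its fibre over $b$ is the total space of $\psi^*N_Z$ on $\psi^{-1}(Z)\cap\cA_b$.

Locally split $\cE=\cE'\oplus\cE''$ with $\cE'|_Z=\ker\rho$. Write $\det=(d',d'')$ and $\gamma=(\gamma',\gamma'')$. By Lemma~\ref{hess}, $d''$ vanishes to order two along $Z$. Therefore
\[
\psi^*d'/s+s\gamma'=0,\qquad \psi^*d''/s^2+\gamma''=0
\]
are four regular equations on $\cA'$. By the same lemma they cut out $U_b$ over $b$. As $U_b$ has codimension four, their zero scheme is flat along $\{s=0\}$. It is thus the schematic closure of its part over $\{s\ne0\}$, so the local pieces glue.
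\end{proof}

\begin{prop}\label{H}
A pair $(S^{[2]},2h-\delta)$ of type {\upshape(H)} is admissible, and it is canonical if and only if $S$ is. If $Y_K$ has the normal form {\upshape(H)}, then $F(Y_K)$ has this limit, with $S$ the double plane defined by the reduction of $g$.
\end{prop}

\begin{proof}
Write $S$ as $w^2=G$. The subschemes of length two that do not embed in $\PP^2$ are the fibres of $S\to\PP^2$. They form a plane $\Pi$, and
\[
U=S^{[2]}\setminus\Pi=\{(\xi,w):\ \xi\in Z,\ w\in H^0(\cO_\xi(3)),\ w^2=G|_\xi\}
\]
is affine over $Z$. On $U$, the bundle $L=\det\cO_S(2h)^{[2]}$ is the pull-back of the Pl\"ucker bundle. The Pl\"ucker coordinates give sections of $L$ with base locus $\Pi$, and
\[
L|_\Pi=\det(\cO(2)\oplus\cO(-1))=\cO(1).
\]
By the Zariski--Fujita theorem \cite[Remark 2.1.32]{Lz}, $L$ is semiample. A curve of degree zero would avoid $\Pi$ and be contracted by the affine map $U\to Z$, which is impossible. So $L$ is ample. Smoothing the sextic and applying Lemma~\ref{hilb} proves the first assertion.

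For the second, apply Proposition~\ref{chart} with $\cA=\Gr(2,S^2W)_R$ and $\gamma=g$. The special fibre of $\cU$ is $U$, so Lemma~\ref{recog} applies.
\end{proof}

\section{Limits of type (U)}\label{sec:U}

In this section we construct $X(S)$ and show that it is a limit. Let $(A,B)$ be semistable. This means that there is no point of $\PP^1$ with $\ord A>4$ and $\ord B>6$. Let $S\to\PP^1$ be the projective Weierstrass surface $w^2=x^3+Ax+B$, with section $\sigma$ and fibre class $F$. It is integral, smooth along $\sigma$, and has trivial dualizing sheaf. Put $h=\sigma+2F$.

\begin{lemma}
The surface $S$ is slc.
\end{lemma}

\begin{proof}
This is well known. We need the curve $x^3+Ax+B=0$ to have log canonical threshold at least $\frac12$, which is clear at points of multiplicity at most two. At a triple point we have $x=0$. Let $u$ be a coordinate on $\PP^1$ there, and put $r=\min(\frac12\ord A,\frac13\ord B)\le2$. For the weights $(r,1)$ the initial form is $x^3+\alpha u^{2r}x+\beta u^{3r}$, with $(\alpha,\beta)\ne(0,0)$. It has multiplicity at most two outside the origin, and $(1+r)/3r\ge\frac12$. The claim follows from \cite[Section 8]{Ko97}.
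\end{proof}

Let $U(S)\subset S^{[2]}$ consist of the subschemes that avoid $\sigma$ and embed in $\PP^1$. Thus
\[
U(S)=\{(\xi,x,w):\ \xi\in(\PP^1)^{[2]},\ x\in H^0(\cO_\xi(4)),\ w\in H^0(\cO_\xi(6)),\ w^2=x^3+Ax+B\}
\]
is affine over $(\PP^1)^{[2]}=\PP^2$. On it, $L=\det\cO_S(2h)^{[2]}$ is the pull-back of $\det\cO_{\PP^1}(4)^{[2]}=\cO_{\PP^2}(3)$. We define
\[
X(S)=\Proj\bigoplus_{k\ge0}H^0(U(S),L^k).
\]

\begin{prop}\label{XS}
The bundle $L$ extends to $X(S)$, and $(X(S),L)$ is admissible. It contains $U(S)$ as an open subset with complement of codimension at least two. It is canonical if and only if $S$ is.
\end{prop}

\begin{proof}
Choose a family $\cS\to T$ of Weierstrass surfaces with $S_0=S$ and the other fibres smooth, and put $\cH=\cS^{[2]}$. By Lemma~\ref{hilb}, $K_\cH\sim0$ and $(\cH,H_0)$ is lc. In particular $\cH$ has canonical singularities. All its fibres are irreducible.

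\emph{The flop.} The planes $\Pi_0=\sigma^{[2]}$ lie where $\cH\to T$ is smooth with symplectic fibres. Blow them up, with exceptional divisor $\Delta$, and contract the other ruling of $\Delta$. This is the fibrewise Mukai flop. It gives an algebraic space $\cH'$ with dual planes $\Pi_0'$. Since $L|_{\Pi_0}=\cO(-1)$, the transform $L'$ of $L$ pulls back to $L-\Delta$, and $L'|_{\Pi_0'}=\cO(1)$.

The divisor $3\sigma+7F$ is very ample, and $\sigma$ is the only line on the embedded surface. Sending a subscheme to its span thus maps $\cH$ to a relative Grassmannian, contracting the planes $\Pi_0$ and nothing else. This induces a morphism on $\cH'$, for which $L'$ is relatively ample. So $\cH'$ is projective over $T$.

\emph{The bundle $L'$ is nef on each fibre.} The system $|2h|$ defines the double cover $S\to\mathbb F_4$, followed by the contraction of the negative section $\sigma'$. Hence the sections of $L$ coming from $\Lambda^2H^0(2h)$ have base locus $\Pi_0\cup\Pi_1\cup\Pi_2$. Here $\Pi_1=\PP(T_S|_\sigma)$ consists of the non-reduced subschemes supported on $\sigma$, and $\Pi_2\simeq\mathbb F_4$ consists of the fibres of the double cover. It remains to check $L'$ on the transforms of $\Pi_1$ and $\Pi_2$.

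The surface $\Pi_2$ misses $\Pi_0$, and
\[
L|_{\Pi_2}=2(\sigma'+4F)+K_{\mathbb F_4}=2F.
\]
On $\Pi_1$, let $\lambda\subset T_S$ be the tautological line. As $h\cdot\sigma=0$, we have $L|_{\Pi_1}=\lambda^{-1}$. The scheme $\Pi_0\cap\Pi_1$ is the zero divisor of $\lambda\to N_\sigma=\cO(-2F)$. So $L-\Delta$ restricts to $2F$ on the strict transform of $\Pi_1$. Both restrictions are nef.

\emph{The contraction.} A general fibre of $\cH'$ is of $K3^{[2]}$-type, and $L'$ has square $6$ on it. By the base point free theorem there is a birational contraction $\pi\colon\cH'\to\cX$ over $T$, such that $L'$ is the pull-back of an ample line bundle. It is crepant, so $K_\cX\sim0$, the variety $\cX$ is canonical, and $(\cX,X_0)$ is lc. In particular $\cX$ is Gorenstein and $X_0$ is admissible. The pair is plt exactly when $(\cH,H_0)$ is, that is, when $S$ is canonical.

\emph{The open set.} Let $z$ be the equation of $\sigma$. The wedge of the two sections in $z\cdot H^0(\cO_{\PP^1}(1))$ defines a divisor $D\subset\cH$ of class $\sigma+F-\delta$. It is flat over $T$, and its complement is the family of the sets $U(S_\tau)$. Let $D'\subset\cH'$ be its transform.

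For binary quartics $a_1,a_2$, the section $z^2a_1\wedge z^2a_2$ of $L$ vanishes on $D$, and to order at least two along $\Pi_0$. As a section of $L'$, it therefore vanishes on $D'$ and on $\Pi_0'$. Its non-vanishing locus in $\cH'$ is the preimage in $\cH\setminus D$ of an affine open subset of $\PP^2$, so it is affine. This locus is also a full preimage under $\pi$, so $\pi$ is an isomorphism on it. Such loci cover $\cH\setminus D$, and thus $U(S)$ is open in $X_0$.

The classes $2h-\delta$ and $\sigma+F-\delta$ are orthogonal for the Beauville--Bogomolov form. By the Fujiki relation $L'^3\cdot D'=0$ on a general fibre, hence on every fibre. So the image of $D_0'\cup\Pi_0'$ has dimension at most two. This image is $X_0\setminus U(S)$. The section rings of $X_0$ and $U(S)$ therefore agree, and $X_0=X(S)$.
\end{proof}

\begin{prop}\label{U}
If $Y_K$ has the normal form {\upshape(U)}, then $F(Y_K)$ has the limit $(X(S),L)$, where $S$ is defined by the reduction of $(A,B)$.
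\end{prop}

\begin{proof}
Let $\cA$ be the total space of $\cT^*$ over $\Gr(2,V_5)_R$, with points $(\ell,x)$, $x\in\ell^*$. Taking the graph of $y=t^2x$ identifies $\cA_K$ with an open subset of $\Gr(2,V_5\oplus\C)_K$. On this graph the cubic is
\[
\det(m+at^2xI)+s^2(x^3+Ax+B),\qquad s=\mu t^3 .
\]
Put $\psi(\ell,x)=\{m+at^2x(m)I: m\in\ell\}$ and $\gamma=x^3+Ax+B$.

On the special fibre, $\psi$ is the projection to $\Gr(2,V_5)$. This Grassmannian meets $Z$ in the scheme $\Gamma^{[2]}$, which is smooth of the expected dimension two. So $\psi$ is transverse to $Z$ there. Since $\cO_{\PP^2}(n)|_\Gamma=\cO_{\PP^1}(2n)$, the special fibre described in Proposition~\ref{chart} is exactly $U(S)$. The Pl\"ucker bundle $\det\cT^*$ restricts to $L$ on it. We conclude by Proposition~\ref{XS} and Lemma~\ref{recog}.
\end{proof}

\section{The list of limits}\label{sec:proof}

In this section we put the three cases together.

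\begin{proof}[Proof of Theorem~\ref{main}]
Bring $Y_K$ to a normal form by Proposition~\ref{normal}. In case (C), the Fano scheme of the reduction is a fourfold by Theorem~\ref{fano}. The relative Fano scheme is then flat, and its fibres have trivial dualizing sheaf by adjunction. The other two cases are Propositions~\ref{H} and~\ref{U}. The assertions on singularities are Theorem~\ref{fano} and Propositions~\ref{H} and~\ref{XS}.

The general cubic of each normal form is smooth; for (U) this follows from Lemma~\ref{tangent} below. The lifts to $R$ of a given datum are Zariski dense over $K$. So some lift is smooth, and every pair in the table occurs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{models}]
The moduli space of polarized fourfolds of square $6$ and divisibility $2$ is irreducible, and its general member is a Fano variety of lines \cite{BD,De}. Deform the given pair over a disc to general members. By the vanishing and base point free theorems, the ample models form a flat polarized family, with admissible and canonical special fibre. After a finite extension of $K$, its generic fibre is some $F(Y_K)$. Lemma~\ref{unique} identifies this family with the one in Theorem~\ref{main}.
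\end{proof}

\section{A complete family for cubic threefolds}\label{sec:three}

In this section we prove Theorem~\ref{three}. In the space of semistable cubic forms on $V_5$, blow up the orbit of the chordal cubic $\det m$ and take the semistable locus. The stack $\widehat{\mathfrak C}$ is its quotient by $GL_5$, with a sixth root of the exceptional divisor adjoined.

By Lemma~\ref{tangent}, the normal space to the orbit is $H_{12}$. By \cite{Ki}, the points of $E$ correspond to semistable forms $B\in H_{12}$, and the other points to semistable cubics that do not specialize to the chordal cubic. The cubics
\[
\det m+t^6B(m)
\]
define a smooth chart $T\to\widehat{\mathfrak C}$ covering $E$, where $T$ is a neighbourhood of $\{t=0\}$ in $\mathbb A^1\times H_{12}^{ss}$.

\begin{proof}[Proof of Theorem~\ref{three}]
\emph{Outside $E$.} By Allcock \cite{Al}, these threefolds have only singularities $A_1,\dots,A_5,D_4$, and they are stable exactly when $A_5$ and $D_4$ do not occur. The corresponding singularities of the triple cover are $A_2,D_4,E_6,E_8,\widetilde E_8,\widetilde E_6$. All are insignificant, and exactly the first four are simple. By Theorem~\ref{fano}, the relative Fano scheme is the required family outside $E$.

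\emph{Over the chart.} Apply Proposition~\ref{chart} over $T$ as in the proof of Proposition~\ref{U}, with $a=0$, $\mu=1$ and $A=0$. We obtain a flat morphism $\pi\colon\cU\to T$ with a line bundle $L$. Over $\{t\neq0\}$ it is the whole Fano scheme, because the point $m=0$ is not on the cubic. Over $\{t=0\}$ the fibres are the integral schemes $U(S)$. We claim that $\mathcal M_k=\pi_*L^k$ is locally free for $k\ge1$, with fibres $H^0(U_b,L^k)$. This is clear where $t\ne0$.

Let $b\in\{t=0\}$. Choose $P(k)$ smooth points of $U_b$ such that evaluation at them is bijective on $H^0(U_b,L^k)$. Over an \'etale neighbourhood of $b$, extend them to sections $p_i$ of $\pi$, and trivialize $L$ along these. Call an arc $\Spec R\to T$ through $b$ \emph{good} if its generic point is a stable cubic with $t\ne0$. Along a good arc the generic Fano scheme is integral. By Lemma~\ref{recog}, evaluation $M_k\to R^{P(k)}$ is then an isomorphism.

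Every prime divisor through $b$ other than $\{t=0\}$ contains a good arc, since the general singular cubic is stable. So, after shrinking, evaluation is an isomorphism over $\{t\ne0\}$. Let $s_i$ be the basis of sections dual to the $p_i$.

Suppose that $s_i$ has a pole along the integral divisor $\{t=0\}\subset\cU$. Write $s_i=\phi/t^n$, with $n>0$ and $\phi$ non-zero on that divisor. Take an arc in the divisor through the smooth point $p_1(b)$, along which $\phi\not\equiv0$, and perturb it to high order. We obtain an arc in $\cU$, lying over a good arc, along which $s_i$ has a pole. This is impossible, since $s_i\in M_k$ along good arcs.

So the $s_i$ are regular. They are independent on every fibre, and hence form a basis there. Every section $s$ equals $\sum s(p_i)s_i$. This proves the claim.

The fibres of $\bigoplus\mathcal M_k$ are section rings of admissible pairs. They are generated in bounded degree, by effective base point freeness \cite{Fu}, Kodaira vanishing and Castelnuovo--Mumford regularity. Hence $\Proj\bigoplus\mathcal M_k$ is a flat polarized family over $T$ with the stated fibres. For a primitive cube root of unity $\zeta$, the substitution $x\mapsto\zeta x$ acts on $\cU$. It therefore acts on this family, extending the covering automorphism. The surface $w^2=x^3+B$ has simple singularities exactly when all roots of $B$ have multiplicity at most five, that is, when $B$ is stable.

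\emph{Descent.} The two pull-backs of the family to the smooth space $T\times_{\widehat{\mathfrak C}}T$ are canonically isomorphic outside $E$. Over the generic points above $E$ the fibres are canonical, so the isomorphism extends there by Lemma~\ref{unique}. The identification of the line bundles extends too. Indeed, on both sides the Pl\"ucker coordinates from $\Lambda^2V_5^*$ are regular and do not all vanish on the fibre. The resulting isomorphisms of the vector bundles $\mathcal M_k$ extend across codimension two. The cocycle condition holds on a dense open set, hence everywhere. So the family descends to $\widehat{\mathfrak C}$, together with its automorphism.
\end{proof}

\appendix
\section{Normal forms}\label{app}

In this appendix we prove Proposition~\ref{normal}. The argument follows the two blow-ups of \cite{La10}.

\begin{lemma}\label{tangent}
Let $f=\det(m+ayI)+by^3$ with $b\ne0$. The space of cubics is spanned by $\mathfrak{gl}_6\cdot f$, $\partial f/\partial a$, $y^3$, $yH_8$ and $H_{12}$. Moreover $S^3V_5^*=\mathfrak{gl}_5\cdot\det m\oplus H_{12}$.
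\end{lemma}

\begin{proof}
Put $M=m+ayI$, $N=\adj M$ and $e=\tr N$. The space $J=\mathfrak{gl}_6\cdot f$ is the cubic part of the ideal generated by the entries of $N-\frac e3I$ and by $ae+3by^2$. The traceless part of $(N-\frac e3I)M$ is $-\frac e3m$. So $J$ contains all $e\,m_{ij}$, and then all $y^2m_{ij}$.

Adding $y^3$ and $\partial f/\partial a=ye$, we obtain all cubics in the ideal generated by $y^2$ and the entries of $N$. Modulo $y$, these entries generate the ideal of $\Gamma$. This proves the first assertion. The same identity shows that $\mathfrak{gl}_5\cdot\det m$ is the cubic part of the ideal of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{normal}]
We extend $K$ freely. We use semistable reduction in the following form (see \cite{Sh}). After acting by the group and rescaling, possibly with weights, a semistable $K$-point becomes integral with non-zero reduction in a closed orbit. If the original point was zero modulo $\fm$, it is a multiple of the new one by a factor in $\fm$, as one sees from the invariants.

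Apply this to the equation $f$ of $Y_K$. By Theorem~\ref{git}, either we are in case (C), or the reduction is $\det(m+a_0yI)+b_0y^3$. In the latter case we show that $f$ has the form (H), or the form
\begin{equation}\label{pre}
f=\det(m+ayI)+b\,(y^3+yA+B),\qquad a,b\in R,\quad b\ne0,\quad A,B\equiv0\bmod\fm .
\end{equation}
If $b_0\ne0$, Lemma~\ref{tangent} and Hensel's lemma give \eqref{pre}.

If $b_0=0$, the reduction is $\det$ on $S^2W$. The space $\mathfrak{gl}_6\cdot\det$ consists of the cubics containing the Veronese surface, and it has the $SL_3$-stable complement $S^6W^*$. By Hensel's lemma we may take $f=\det+g_1$ with $g_1\in\fm\otimes S^6W^*$. The sextic $g_1$ is semistable over $K$. Otherwise $\det$ would lie in the closure of the $SL_6$-orbit of $f$, and $f$ would have zero discriminant. By semistable reduction we may assume $f=\det+bg$, where $0\ne b\in\fm$ and the reduction of $g$ is a sextic with closed orbit. Unless this sextic is a triple conic, we are in case (H).

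Suppose it is the triple conic, which we take to be cut out by $y^3$, where $y=\frac13\tr$. For $Q\in\mathfrak{gl}_6$, $k\in SL_3$, a scalar $c$ and $(A,B)\in H_8\oplus H_{12}$, consider
\[
b^{-1}\Bigl((1+bQ)^*k^*\bigl(\det+\,bc\,(y^3+yA+B)\bigr)-\det\Bigr).
\]
This is a morphism over $R$, with reduction $Q\cdot\det+c\,k^*(y^3+yA+B)$. The reduction takes the value $g\bmod\fm$ at some point $(Q_0,1,1,0,0)$. It is submersive there, because the sextics are spanned by $y^3$, by $\mathfrak{sl}_3\cdot y^3=y^2V_5^*$, by $yH_8$ and by $H_{12}$. By Hensel's lemma the morphism takes the value $g$. This gives \eqref{pre} with $a=1$.

Finally, in \eqref{pre} the pair $(A,B)$ is $SO_3$-semistable over $K$. Otherwise the closure of the $SL_6$-orbit of $f$ would contain $\det(m+ayI)+by^3$, which is singular along $\Gamma$. Semistable reduction with weights $(4,6)$ replaces $(A,B)$ by $(t^4A,t^6B)$, with $t\in\fm$ and semistable reduction. Writing $b=\mu^2$ gives the form (U).
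\end{proof}

\end{document}
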